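# A short proof of the uniqueness of tangent cones for Kähler–Einstein limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donaldson and Sun proved that a non-collapsed limit of polarized Kähler–Einstein manifolds has a unique tangent cone at each point. We prove this from Cheeger–Colding–Tian theory, Hörmander's estimate and linear elliptic estimates. We use no pluripotential theory, resolution of singularities, Riemann–Roch theorem or Hilbert scheme, and no complex analytic structure on the limit space itself.

## Introduction

Let $\mathcal K(n,\kappa)$ be the class of pointed compact Kähler $n$-folds $(X,\omega,p)$, with a Hermitian holomorphic line bundle $L$ of curvature form $\omega$, such that
$$\mathrm{Ric}(\omega)=\lambda\omega,\quad |\lambda|\le1,\qquad \mathrm{Vol}\,B(p,\rho)\ge\kappa\rho^{2n}\quad(0<\rho\le1).$$

**Theorem.** *Let $(Z,p)$ be a pointed Gromov–Hausdorff limit of a sequence in $\mathcal K(n,\kappa)$.*

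*(a) For every tangent cone $C$ at $p$, the ring $R(C)$ of holomorphic functions of polynomial growth is finitely generated and normal, and $C\cong\operatorname{Spec}R(C)$ as complex spaces.*

*(b) Any two tangent cones at $p$ are related by a holomorphic isometry preserving the vertex. In particular, they are isomorphic as affine varieties with Ricci-flat Kähler cone metrics.*

Part (b) is the main theorem of [DS2], Theorem 1.3. Part (a) is Theorem 1.2 there, which is needed to state (b) in full. Both are stated in [DS2] for a subclass of $\mathcal K(n,\kappa)$.

**Previous work.** For general Einstein limits, Colding–Minicozzi [CM] proved uniqueness when one tangent cone has smooth cross-section, following Cheeger–Tian [CT]. The proof in [DS2] allows singular cross-sections. It uses:

- the normal analytic structure of $Z$;
- Futaki, Matsushima and Bando–Mabuchi theorems for singular cones, proved with equivariant resolutions, weak geodesics, Berndtsson's convexity theorem and a transverse vanishing theorem;
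- orbifold Riemann–Roch, to show that the Reeb field is algebraic;
- adapted sequences of bases, multigraded Hilbert schemes, openness of normality and a slice argument.

Building on [DS2], Li–Xu and Li–Wang–Xu [LX, LWX] showed that the cone depends only on the algebraic singularity. Liu–Székelyhidi [LS] extended the algebraicity of tangent cones to lower Ricci bounds. Uniqueness has been extended to other settings in [Z, HZ, Ka]. I know of no earlier proof for singular cross-sections that avoids the pluripotential theory.

**What is new.** We keep the plan of [DS2]: all tangent cones have the same spectrum, they are degenerations of one graded ring, and a slice argument compares them. The main steps are replaced as follows.

1. *Local* uniqueness of the cone metric suffices. It follows from the mean value inequality, applied once in each of two metrics, and it also gives Matsushima's theorem (§4).
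2. Rigidity of the spectrum follows from one identity for the Bergman function (§5).
3. A dimension count replaces adapted bases, and multiplication tables replace the Hilbert scheme (§6). The slice argument then needs only an orthogonal projection (§7).

Sections 2 and 3 prove the required facts about holomorphic functions directly. No result of [DS2] is used. We neither need nor reprove its other results, such as Theorems 1.1 and 1.4 or the algebraicity of the Reeb field.

## 1. Background

A *limit space* is a pointed limit of a sequence in some $\mathcal K(n,\kappa)$. Replacing $(\omega,L)$ by $(2\omega,L^2)$, we always assume $|\lambda|\le\frac12$. The letter $A$ denotes constants. We use the following standard facts.

**(B1) Convergence** [An, CC, CCT; see also DS1, §2]. The set $Z^{\rm reg}$ of points with Euclidean tangent cone is an open Kähler–Einstein manifold. Its complement $\Sigma$ has Hausdorff dimension at most $2n-4$. Tangent cones are metric cones.

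A sequence of limit spaces with $\mathrm{Vol}\,B(p_j,1)$ bounded below subconverges to a limit space. Volumes converge. Metrics, complex structures and line bundles with their connections converge smoothly on compact subsets of the regular set. We call $Z$, together with a limiting bundle $L\to Z^{\rm reg}$, a *polarized limit*.

With a fixed volume lower bound, limit spaces up to pointed holomorphic isometry form a compact metrizable space. Indeed, the parallel tensor $J$ is determined by one unitary frame at a point of definite regularity radius, and $2n+1$ marked points record this frame. So we have the quotient of a compact metric space of marked spaces by a closed equivalence relation.

**(B2) Thin sets.** Call a closed set $E\supset\Sigma$ *thin* if $\dim E\le2n-4$. Then $Z\setminus E$ is connected and $Z$ is its metric completion [CC, II, §3]. Covering $E$ by small balls gives, on any bounded region, cutoffs $0\le\chi\le1$ that vanish near $E$ and have $\int(|\nabla\chi|^2+|1-\chi|)$ arbitrarily small.

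**(B3) Linear estimates.** Let $w$ be bounded and smooth on $B(x,\rho)\setminus E$, with $E$ thin and $x\notin E$. Then
$$\Delta w\ge0\ \Rightarrow\ w(x)\le A\|w\|_{L^2(B(x,\rho))},\qquad \Delta w=0\ \Rightarrow\ |\nabla w(x)|\le A\|w\|_{L^2(B(x,\rho))}.$$
Here $A$ depends only on $n$, $\rho$ and a lower bound for $\mathrm{Vol}\,B(x,1)$. Indeed, the cutoffs and Caccioppoli's inequality show that $w$ is weakly (sub)harmonic across $E$. Moser iteration and the gradient estimate on Ricci limit spaces [J, ZZ] then apply.

A *holomorphic* function or section on an open set $U\subset Z$ means one that is holomorphic on $U\cap Z^{\rm reg}$ and locally bounded on $U$. By (B3), holomorphic functions are locally Lipschitz. *Montel's theorem* also holds: an $L^2$-bounded sequence of holomorphic functions on converging balls subconverges uniformly on smaller balls.

A *cone* is a limit space $C$ that is a metric cone with vertex at its base point $o$. Put
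$$r=d(o,\cdot),\qquad u=r^2/2,\qquad B_\rho=\{r<\rho\},\qquad \xi=J\,r\partial_r,$$
and write $x\mapsto\rho x$ for dilations. On $C^{\rm reg}$ the metric is Ricci-flat and equals $\nabla^2u$. Hence $\omega=i\partial\bar\partial u$, dilations are holomorphic, and $\xi$ is Killing. By Bishop–Gromov, $\mathrm{Vol}\,B(x,\rho)\ge\mathrm{Vol}\,B_\rho$ for all $x$.

## 2. Holomorphic sections

This section is a form of the peak section method of [DS1]. For a polarized limit, let $\mathcal H$ be the space of $L^2$ holomorphic sections of $L$. The *Bergman function* is
$$\beta(x)=\sup\{|s(x)|^2:s\in\mathcal H,\ \|s\|\le1\}.$$

**Lemma 1.** *(a) For $s\in\mathcal H$ we have $|s(x)|+|\nabla s(x)|\le A\|s\|_{L^2(B(x,1))}$, with $A$ as in (B3).*

*(b) If $(Z_j,L_j)\to(Z,L)$, then every $s\in\mathcal H$ is a limit of sections $s_j\in\mathcal H_j$ with $\|s_j\|\to\|s\|$. Moreover $\beta_j\to\beta$ locally uniformly.*

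*Proof.* On a compact manifold, (a) is the usual Moser estimate (cf. [DS1, Proposition 2.1]). Since $\omega+\mathrm{Ric}\ge\omega/2$, Hörmander's estimate gives
$$\operatorname{dist}_{L^2}(\sigma,\mathcal H)\le A\|\bar\partial\sigma\|\qquad\text{for }\sigma\in C_c^\infty(Z^{\rm reg},L).\tag{1}$$

Suppose that (a) and (1) hold on each $Z_j$. Transplant a given $\sigma$ from $Z$ to $Z_j$ and project it to $\mathcal H_j$. The projections subconverge to an element of $\mathcal H$ that satisfies (a) and lies within $A\|\bar\partial\sigma\|$ of $\sigma$. Thus (1) holds on $Z$.

By (B2), every $s\in\mathcal H$ is an $L^2$-limit of such sections $\sigma$ with $\|\bar\partial\sigma\|\to0$. This gives (a) for $s$ and, by a diagonal argument, the sections $s_j$. These give lower semicontinuity of $\beta$, and compactness from (a) gives upper semicontinuity.

Apply this argument first to smooth $Z_j$, and then to arbitrary $Z_j$. ∎

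On a cone, let $L_0$ be the trivial bundle with metric $e^{-u}$. Every polarization of a cone has the form $L_0\otimes F$, with $F$ a flat unitary bundle on $C^{\rm reg}$.

**Lemma 2.** *(a) For every cone, $(C,L_0)$ is a polarized limit, and some power $K_C^\ell$, $\ell\ge1$, of the canonical bundle has a parallel section $\Omega\ne0$.*

*(b) For every polarized limit $(Z,L,p)$ there is $k\ge1$ such that all subsequential limits of $(Z,4^ik\omega,L^{4^ik},p)$ have the form $(C,L_0)$.*

*Proof.* We first show that triviality is an open condition:

($*$) If polarized cones $(C_j,L_0\otimes F_j)$ converge to $(C,L_0)$, then $F_j$ is trivial for large $j$.

Since $1\in\mathcal H(C,L_0)$, Lemma 1 gives a section $s$ of $F_j$ with $|s|(o)>0$ and $\nabla s$ bounded near $o$. The holonomy $\theta$ of a loop $\gamma$ equals that of $\rho\gamma$. So $|\theta-1|=O(\rho)$ as $\rho\to0$, and $\theta=1$.

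Now let $(C,L_0\otimes F)$ be a limit of manifolds $(X_j,L_j)$. Necessarily $\lambda_j\to0$. For integers $k\ge1$ and $m\ge0$, the bundle $L_j^k\otimes K_{X_j}^m$ has curvature $(k-m\lambda_j)\omega_j$. Passing to the limit and dilating shows that $(C,L_0\otimes F^k\otimes K_C^m)$ is a polarized limit.

In the compact group $\mathrm{Hom}(\pi_1(C^{\rm reg}),U(1))$, suitable positive powers of any element tend to the identity. Hence $(C,L_0)$ is a polarized limit, and by ($*$) both $F$ and $K_C$ have finite order.

Finally, consider the limits $(C,L_0\otimes F)$ of $(Z,4^i\omega,L^{4^i},p)$. If a sequence of these converges to one whose flat part has order $m$, then by ($*$) the orders eventually divide $m$. By compactness the orders are therefore bounded. Take $k$ to be a common multiple. ∎

## 3. Cones are affine varieties

Fix a cone $C$. Let $R_d$ be the space of holomorphic functions on $C$ with $f(\rho x)=\rho^df(x)$, and let $R=\bigoplus R_d$. Then $R$ is a domain, only degrees $d\ge0$ occur, and $R_0=\mathbb C$.

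**Lemma 3.** *Each $R_{\le d}$ is finite-dimensional. Every $L^2$ holomorphic function on $B_1$ has an orthogonal expansion $f=\sum f_d$ with $f_d\in R_d$.*

*Proof.* The operators $\Lambda_tf(x)=f(e^{-t}x)$ form a strongly continuous semigroup on the $L^2$ holomorphic functions on $B_1$. They are injective, and compact for $t>0$ by Montel's theorem.

The field $\xi$ is divergence-free and tangent to $\partial B_1$. So for $f,g$ holomorphic near $\overline{B_1}$, (B2) gives $\int_{B_1}\xi(f\bar g)=0$. Since $\xi f=i\,r\partial_rf$, this says that $r\partial_r$ is symmetric. Thus $\langle\Lambda_\tau f,\Lambda_{t-\tau}g\rangle$ is independent of $\tau$, and $\Lambda_t$ is self-adjoint. Diagonalize the semigroup. ∎

The same holds on every $B_\rho$. Parseval's identity then shows that $R$ is exactly the ring $R(C)$ of holomorphic functions of polynomial growth. It also shows that $\mathcal H(C,L_0)$ has an orthonormal basis of homogeneous functions $\phi_k$. Their degrees $d_0\le d_1\le\cdots$ form the *spectrum* of $C$. We have
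$$\beta=\sum_k|\phi_k|^2e^{-u},\qquad \int_C|\phi_k|^2e^{-(1+t)u}=(1+t)^{-n-d_k},\tag{2}$$
the second formula by scaling. Therefore
$$\sum_k(1+t)^{-n-d_k}=\int_C\beta e^{-tu}\qquad(t>0).\tag{3}$$
By Lemma 1(a), $\beta$ is bounded. Taking $t=1/d$ gives $\dim R_{\le d}=O(d^n)$.

**Proposition 4.** *Part (a) of the Theorem holds for every cone.*

*Proof. Separation.* Let $x\ne y$ with $u(x)\ge u(y)$. Apply Lemmas 2(b) and 1(b) to $(C,L_0,x)$ and the section $1$ on a tangent cone at $x$. We obtain holomorphic functions $f_j$ on $C$ and integers $k_j\to\infty$ with
$$|f_j(x)|^2e^{-k_ju(x)}\to1,\qquad |f_j(y)|^2e^{-k_ju(y)}\to0.$$
The second limit follows from convergence of norms and Lemma 1(a). So $|f_j(x)|>|f_j(y)|$ for large $j$.

If $x$ is regular, also approximate the linear functions on $\mathbb C^n$. Their quotients by $f_j$ are coordinates at $x$. Expanding by Lemma 3, we find that $R$ separates points of $C$ and tangent vectors of $C^{\rm reg}$.

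We can thus choose a tuple $\Phi=(z_1,\dots,z_N)$ of homogeneous functions of positive degree with $\Phi^{-1}(0)=\{o\}$ and $dz_1\wedge\dots\wedge dz_n\not\equiv0$. The polynomial ring $\mathbb C[z_1,\dots,z_n]$ already has growth of order $d^n$, so $R$ has finite rank over it. Hence $\operatorname{Frac}R$ is finite over $\mathbb C(z_1,\dots,z_n)$, and $V=\operatorname{Spec}\mathbb C[\Phi]\subset\mathbb C^N$ is irreducible of dimension $n$.

*Surjectivity.* The map $\Phi:C\to V$ is proper and locally Lipschitz. So $\Phi(\Sigma)$ is closed of dimension at most $2n-4$, and $V'=V^{\rm reg}\setminus\Phi(\Sigma)$ is connected and dense. By Remmert's proper mapping theorem, $\Phi(C)\cap V'$ is analytic in $V'$. It has dimension $n$, so it equals $V'$. Thus $\Phi(C)=V$.

*Finite generation.* Let $f\in R_d$ with $d>0$. By surjectivity for the tuple $(\Phi,f)$, the function $f$ vanishes on the subset $\{\Phi=0\}$ of $\operatorname{Spec}\mathbb C[\Phi,f]$. So $f^k\in(z_1,\dots,z_N)\mathbb C[\Phi,f]$ for some $k$. The part of this relation of degree $kd$ is a monic equation for $f$ over $\mathbb C[\Phi]$. By finiteness of integral closure in a finite field extension, $R$ is a finite $\mathbb C[\Phi]$-module.

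*Normality.* A fraction that is integral over $R$ is locally bounded and has polynomial growth. It lies in $R$ by Riemann's extension theorem.

Now let $\Phi$ generate $R$. Then $\Phi:C\to V$ is a proper continuous bijection, hence a homeomorphism. It maps $C^{\rm reg}$ biholomorphically onto an open subset of $V^{\rm reg}$. Holomorphic functions on an $n$-dimensional complex manifold extend across closed sets of zero $(2n-2)$-dimensional measure [Sh]. Together with normality, this identifies $\mathcal O_V$ with the direct image of $\mathcal O_{C^{\rm reg}}$, which is the structure sheaf used in [DS2]. ∎

## 4. Local uniqueness of the cone metric

A *graded isomorphism* $\psi:C\to C'$ of cones is an isomorphism of affine varieties that commutes with dilations. We call $v=u'\circ\psi$ a *potential* on $C$.

The affine embeddings are locally Lipschitz, and locally bi-Lipschitz on the regular sets. Hence $E=\Sigma\cup\psi^{-1}(\Sigma')$ and $\psi(E)$ are thin. Off $E$ we have
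$$\omega_v:=i\partial\bar\partial v=\psi^*\omega',\qquad r\partial_rv=2v,\qquad \xi v=0.$$
By (B2), **if $v=u$ then $\psi$ is a holomorphic isometry.**

Take a common $\ell$ in Lemma 2(a). The function $\psi^*\Omega'/\Omega$ is holomorphic off $E$ and invariant under dilations. It extends to $C$ as in Proposition 4, so it is constant. Thus $\omega_v^n=c\,\omega^n$ for a constant $c$. Call $v$ *normalized* if $c=1$. This can always be arranged by a dilation.

**Lemma 5.** *There are a compact set $Q\subset C^{\rm reg}$ with non-empty interior and a constant $A$ with the following property. Every normalized potential with $u/2\le v\le2u$ satisfies*
$$\sup_{B_1}|v-u|\le A|v-u|_Q,\qquad\text{where }|w|_Q=\sup_Q|w|.$$

*Proof.* Put $w=v-u$. Since $\omega_v^n=\omega^n$, the arithmetic–geometric mean inequality gives
$$\Delta_\omega w=\operatorname{tr}_\omega\omega_v-n\ge0,\qquad \Delta_{\omega_v}(-w)=\operatorname{tr}_{\omega_v}\omega-n\ge0.$$
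Apply (B3) to $w$ on $C$ and to $-w$ on $C'$. The two cones have the same volume form and comparable radius functions. Hence
$$\sup_{B_1}|w|\le A\|w\|_{L^2(B_4)}=A'\|w\|_{L^2(B_1)},$$
with $A'$ independent of $v$. Choose $Q\subset B_1$ so that $A'\,\mathrm{Vol}(B_1\setminus Q)^{1/2}\le\frac12$. ∎

The use of such non-concentration estimates to linearize the Monge–Ampère equation comes from [Sz, CS], where they are proved with barriers in a more general setting.

Let $H$ be the group of graded automorphisms of $C$. It is a complex linear algebraic group, acting linearly in a suitable affine embedding. The subgroup $K=\{h:u\circ h=u\}$ is compact, since it is closed and preserves the norm $\sup_{B_1}|f|$ on each $R_d$.

Regard the Lie algebras $\mathfrak k\subset\mathfrak h$ as spaces of real vector fields. For $Y\in\mathfrak h$, the trajectories that meet $\Sigma$ fill a set of dimension at most $2n-3$ in the embedding. So almost every trajectory stays in $C^{\rm reg}$. In particular, the flow preserves $u$ if $Yu=0$ on $C^{\rm reg}$, and preserves volume if $\operatorname{div}Y=0$ there.

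Let $\mathcal P$ be the space of real functions $q$ on $C^{\rm reg}$, bounded on $B_1$, with
$$\Delta q=0,\qquad r\partial_rq=2q,\qquad \xi q=0.$$
The next lemma is known [CT; HS; CS, §3]. We include its proof.

**Lemma 6.** *If $q\in\mathcal P$, then $\nabla q\in\mathfrak h$.*

*Proof.* In a unitary frame, $u_{j\bar k}=\delta_{jk}$ and $u_jq_{\bar j}=q$. Differentiating gives $u_jq_{\bar j\bar k}=0$. Ricci-flatness gives $q_{\bar k\bar jj}=(\Delta q)_{\bar k}=0$. Hence $\nabla_j(q_{\bar k\bar j}e^{-u})=0$. Multiply by $\chi^2q_k$, with $\chi$ compactly supported in $C^{\rm reg}$, and integrate by parts. This gives
$$\int\chi^2|q_{\bar k\bar j}|^2e^{-u}\le A\int|\nabla\chi|^2|\nabla q|^2e^{-u}.$$
By (B3) and homogeneity, $|\nabla q|\le Ar$. So by (B2) we can let $\chi\to1$ with the right side tending to zero. Thus $\nabla q$ is real holomorphic, and $f\mapsto(\nabla q)f$ is a degree-preserving derivation of $R$. ∎

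Since $(\nabla q)u=2q$, the map $q\mapsto\nabla q$ is injective, and $\mathcal P$ is finite-dimensional. By unique continuation, $|\cdot|_Q$ is a norm on it. Let $h_q\in H$ be the time-one flow of $\frac12\nabla q$. It preserves volume.

Write $v_j\to u$ for convergence that is uniform on compact subsets of $C$ and smooth on compact subsets of $C^{\rm reg}$.

**Proposition 7.** *If normalized potentials $v_j\to u$, then for large $j$ we have $v_j\circ h_{q_j}=u$, where $q_j\to0$ in $\mathcal P$.*

*Proof.* As in Ekeland's variational principle, let $q_j$ minimize
$$\mathcal E_j(q)=|v_j\circ h_q-u|_Q+\tfrac12|q|_Q$$
over $\mathcal P$. Since $\mathcal E_j(0)\to0$, we have $q_j\to0$ and $v_j':=v_j\circ h_{q_j}\to u$. Put $\varepsilon_j=|v_j'-u|_Q$. By Lemma 5 it suffices to show that $\varepsilon_j=0$ for large $j$.

Suppose that $\varepsilon_j>0$ along a subsequence. By Lemma 5 and homogeneity, the functions $w_j=(v_j'-u)/\varepsilon_j$ satisfy $|w_j|\le Ar^2$. They solve the linear elliptic equations
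$$i\partial\bar\partial w_j\wedge\sum_{k=0}^{n-1}\omega^k\wedge\omega_{v_j'}^{\,n-1-k}=0,$$
whose coefficients converge smoothly on compact subsets of $C^{\rm reg}$. By Schauder estimates they subconverge to some $w\in\mathcal P$ with $|w|_Q=1$.

The functions $(q,x)\mapsto v_j(h_qx)$ converge smoothly near $\{0\}\times Q$ to $u(h_qx)$. The derivative of this limit at $q=0$ in the direction $w$ is $w(x)$. So on $Q$,
$$v_j\circ h_{q_j-\varepsilon_jw}-u=\varepsilon_jw_j-\varepsilon_jw+o(\varepsilon_j)=o(\varepsilon_j).$$
Hence $\mathcal E_j(q_j-\varepsilon_jw)\le\mathcal E_j(q_j)-\frac12\varepsilon_j+o(\varepsilon_j)$. This contradicts minimality. ∎

**Corollary 8.** *We have $\mathfrak h=\mathfrak k+J\mathfrak k$. Each $Y\in\mathfrak h$ satisfies $|Yu|\le Au$ for some $A$.*

*Proof.* Let $\mathfrak p=\{\nabla w:w\in\mathcal P\oplus\mathbb Ru\}\subset\mathfrak h$. For such $w$ we have $(\nabla w)u=2w$ and $(J\nabla w)u=-\xi w=0$. So $\mathfrak p\cap\mathfrak k=0$ and $J\mathfrak p\subset\mathfrak k$.

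Given $g_j\to1$ in $H$, apply Proposition 7 to the normalizations of $u\circ g_j$. It shows that every element of $H$ near $1$ is a product of an element of $K$, some $h_q$ and a dilation. Thus $\dim_{\mathbb R}\mathfrak h\le\dim\mathfrak k+\dim\mathfrak p$, and $\mathfrak h=\mathfrak k\oplus\mathfrak p$. Both claims follow. ∎

## 5. The spectrum is constant

The next two results replace the volume minimization of Martelli–Sparks–Yau [MSY], and retain its convexity idea. Computing sums of weights with the Bergman function is familiar from [D1].

**Lemma 9.** *Let $\eta:\mathbb R\to\mathbb R$ be $\mathbb Q$-linear with $\eta(1)=0$. The spectrum of any cone satisfies*
$$\sum_k\eta(d_k)e^{-\tau d_k}=o(\tau^{-n-1})\qquad(\tau\downarrow0).$$

*Proof.* Multiplication by $\eta(d)$ on $R_d$ is a derivation of $R$, so it defines $Y\in\mathfrak h$. With $z_1,\dots,z_n$ as in Proposition 4, write
$$(dz_1\wedge\dots\wedge dz_n)^\ell=g\,\Omega.$$
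Then $g$ is an element of $R$ of degree $\ell\sum_{a\le n}\deg z_a-\ell n$. Since $\eta(\ell n)=0$, the flow of $Y$ multiplies $g$ and the left side by the same factor. So it preserves $\Omega$, and hence volume.

Change variables by this flow in the integral in (2), and differentiate. The bound $|Yu|\le Au$ justifies this, and we get
$$\int(Yu)|\phi_k|^2e^{-(1+t)u}=2\eta(d_k)(1+t)^{-n-1-d_k}.$$
For the constant function $\phi_0$ this gives $\int(Yu)e^{-u}=0$. Summing over $k$ and rescaling gives
$$2\sum_k\eta(d_k)(1+t)^{-n-1-d_k}=\int(Yu)\beta e^{-tu}=t^{-n-1}\int(Yu)(x)\,\beta(t^{-1/2}x)\,e^{-u(x)}.$$

For regular $x\ne o$, the spaces $(C,L_0,t^{-1/2}x)$ converge to $(\mathbb C^n,L_0,0)$ as $t\to0$. By Lemma 1, $\beta(t^{-1/2}x)$ therefore tends boundedly to a constant independent of $x$. So the last integral tends to zero. Put $1+t=e^\tau$. ∎

**Proposition 10.** *Only countably many sequences occur as spectra of cones.*

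*Proof.* Choose non-zero homogeneous generators $z_1,\dots,z_N$ of $R(C)$, of degrees $a_i>0$. Record $N$ and the following data:

- the lexicographic initial ideal of the ideal of relations among the $z_i$;
- the space of $\mathbb Q$-linear relations among $1,a_1,\dots,a_N$.

There are countably many possible records. The monomials outside the initial ideal form a homogeneous basis of $R(C)$. So it suffices to show that two cones $C,C'$ with the same record have $a_i=a_i'$ for all $i$.

There is a $\mathbb Q$-linear automorphism $\theta$ of $\mathbb R$ with $\theta(1)=1$ and $\theta(a_i)=a_i'$. The monomial bases show that $\theta$ carries the spectrum of $C$ to that of $C'$, with multiplicities. Apply Lemma 9 to $C$ with $\eta=\theta-\mathrm{id}$, and to $C'$ with $\eta=\mathrm{id}-\theta^{-1}$. Subtracting gives
$$\tau^{n+1}\sum_k\big(\theta(d_k)-d_k\big)\big(e^{-\tau d_k}-e^{-\tau\theta(d_k)}\big)\to0.$$
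Every term is non-negative.

Suppose that $a_1\ne a_1'$, say. Renumber the other generators so that $z_1,\dots,z_n$ are algebraically independent, and put $a=(a_1,\dots,a_n)$ and $a'=(a_1',\dots,a_n')$. The monomials in $z_1,\dots,z_n$ alone contribute a Riemann sum that converges to
$$\int_{\mathbb R_+^n}(a'\cdot x-a\cdot x)\big(e^{-a\cdot x}-e^{-a'\cdot x}\big)\,dx>0.$$
This is a contradiction. ∎

Now fix $(Z,p)$ as in the Theorem. Put $Z_i=(Z,4^ik\omega,p)$, with $k$ from Lemma 2(b). Let $\mathcal C$ be the set of subsequential limits of $Z_i$, up to pointed holomorphic isometry.

A cone is isomorphic to each of its rescalings. So $\mathcal C$ contains every tangent cone at $p$, and the distance between $Z_i$ and $Z_{i+1}$ tends to zero. The limit set of such a sequence in a compact metric space is compact and connected. Thus $\mathcal C$ is a **compact connected metric space**.

By Lemma 1 and dominated convergence, the right side of (3) is continuous on $\mathcal C$ for each $t>0$. By the continuity theorem for Laplace transforms, each $d_k$ is continuous on $\mathcal C$. It takes only countably many values, so it is constant.

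Hence **all cones in $\mathcal C$ have the same spectrum.** Let $\mathcal S$ be its underlying set, a discrete additive semigroup. Let $\mu_d=\dim R_d$, and let $d^+$ denote the successor of $d$ in $\mathcal S$.

## 6. All tangent cones lie in one orbit closure

For $D\in\mathcal S$ put
$$M=\bigoplus_{\substack{d,e>0\\ d+e\le D}}\operatorname{Hom}(\mathbb C^{\mu_d}\otimes\mathbb C^{\mu_e},\mathbb C^{\mu_{d+e}}),\qquad G=\prod_{0<d\le D}GL(\mu_d,\mathbb C),$$
where $d,e$ range over $\mathcal S$. For $C\in\mathcal C$, a choice of bases of the spaces $R_d(C)$ gives a multiplication table $m\in M$. The group $G$ acts by change of basis.

**Proposition 11.** *There is $m_W\in M$ such that every table of every $C\in\mathcal C$ lies in $\overline{Gm_W}$.*

*Proof.* Let $U_i\subset Z$ be the unit ball of $Z_i$, and let $\|\cdot\|_i$ be the $L^2(U_i)$ norm in the metric of $Z_i$. Following [DS2], filter the ring $\mathcal O_p$ of holomorphic germs by
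$$I_b=\{f:\|f\|_i=O(2^{-ai})\text{ for every }a<b\}.$$
By (B3), sup norms define the same spaces, so $I_bI_c\subset I_{b+c}$. Hence
$$W=\bigoplus_{d\in\mathcal S}I_d/I_{d^+}$$
is a graded ring that depends only on $(Z,p)$. We will take $m_W$ to be a table of $W$.

Say that an $L^2$ holomorphic function $f$ on $U_i$ is *$a$-slow at $i$* if $\|f\|_{i+1}>2^{-a}\|f\|_i$. On a cone, $\|\cdot\|$ now denotes the $L^2(B_1)$ norm, and $f_{<b}=\sum_{d<b}f_d$.

*Step 1. If $a\notin\mathcal S$ and $i\ge i_0(a)$, then a function that is $a$-slow at $i$ is $a$-slow at $i+1$.*

This is the three-circles argument of [DS2]. Suppose that there are counterexamples $f_i$ with $i\to\infty$, and normalize them by $\|f_i\|_{i+1}=1$. Then $\|f_i\|_i\le2^a$ and $\|f_i\|_{i+2}\le2^{-a}$. By Montel's theorem they subconverge to a function $f$ on the unit ball of a tangent cone, with
$$\sum\|f_d\|^2\le4^a,\qquad\sum4^{-d}\|f_d\|^2=1,\qquad\sum16^{-d}\|f_d\|^2\le4^{-a}.$$
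Hence $\sum(2^{-a}-2^a4^{-d})^2\|f_d\|^2\le0$. Since $a\notin\mathcal S$, this forces $f=0$, a contradiction.

From now on fix $C\in\mathcal C$, with ring $R$, and a subsequence along which $Z_i\to C$. Write $f_i\to f$ for uniform convergence of holomorphic functions on the unit balls.

*Step 2. If $f_i\in I_b$ and $f_i\to f$, then $f_{<b}=0$.*

Take $a<b$ with $a\notin\mathcal S$, and $i\ge i_0(a)$. If $f_i$ were $a$-slow at some index $j\ge i$, it would remain so at all later indices, contradicting $f_i\in I_b$. Therefore $\|f_i\|_{i+l}\le2^{-al}\|f_i\|_i$ for all $l\ge0$. In the limit, $\sum4^{-dl}\|f_d\|^2\le4^{-al}\|f\|^2$. Let $l\to\infty$, and then $a\uparrow b$.

*Step 3. We have $\dim\mathcal O_p/I_b\le\dim R_{<b}$.*

Let $P\subset\mathcal O_p$ be a finite-dimensional subspace with $P\cap I_b=0$, represented by bounded functions on a common ball. Each non-zero $f\in P$ is $a$-slow at arbitrarily large indices, for some $a<b$ outside $\mathcal S$. Slowness at a given index is an open condition on $f$. It persists when $a$ increases and, by Step 1, when the index increases. By compactness of the unit sphere of $P$, there are $a<b$ and $i_1$ such that every non-zero $f\in P$ is $a$-slow at every $i\ge i_1$.

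Bases of $P$ that are orthonormal for $\|\cdot\|_i$ are therefore bounded for $\|\cdot\|_{i-1}$. So they subconverge uniformly to an orthonormal system on $B_1$. On its span we have $\sum4^{-d}\|f_d\|^2\ge4^{-a}\|f\|^2$. Thus $f\mapsto f_{<b}$ is injective on this span, and $\dim P\le\dim R_{<b}$.

*Step 4. Comparison of the products.*

Let $f\in R$. By Lemmas 2(b) and 1(b), the sections $f$ and $1$ of $L_0$ are limits of sections on $Z_i$. Their quotients converge to $f$. Doing this for a basis gives linear maps $\sigma_i:R_{\le D}\to\mathcal O(U_i)$ with $\sigma_if\to f$.

Let $b\le D^+$. For large $i$, Step 2 shows that $\sigma_i:R_{<b}\to\mathcal O_p/I_b$ is injective. By Step 3 it is bijective. Moreover,
$$f_i\to f,\quad g_i\in R_{<b},\quad f_i\equiv\sigma_ig_i \bmod I_b\qquad\Longrightarrow\qquad g_i\to f_{<b}.\tag{4}$$
Indeed, Step 2 applied to $(f_i-\sigma_ig_i)/\|g_i\|$ rules out $\|g_i\|\to\infty$ along any subsequence. Applied to $f_i-\sigma_ig_i$, it identifies every limit of the $g_i$.

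For $f\in R_d$, apply (4) with $b=d$. It gives $g_i\to0$, linear in $f$, with $\sigma_i(f-g_i)\in I_d$. We may therefore rechoose $\sigma_i$ so that $\sigma_iR_d\subset I_d$. Then $\sigma_i$ induces isomorphisms $R_d\to W_d=I_d/I_{d^+}$ for $d\le D$.

Let $f\in R_d$ and $f'\in R_e$, with $d+e\le D$. In $W$ we have $(\sigma_if)(\sigma_if')=\sigma_ig_i$ for some $g_i\in R_{d+e}$. By (4) with $b=(d+e)^+$, we get $g_i\to ff'$. So the tables of $W$ in the bases transported by $\sigma_i$ converge to the table of $C$. ∎

## 7. Proof of uniqueness

The last ingredient is an elementary case of the slice argument of Luna and Donaldson [D2].

**Lemma 12.** *Let a complex linear algebraic group $G$ act linearly and algebraically on $M$, and let $m_j\to m$ in an orbit closure $\overline{Gm_W}$. Suppose that the stabilizer $H$ of $m$ has a compact subgroup $K$ with $\mathfrak h=\mathfrak k+i\mathfrak k$. Suppose also that each $m_j$ has stabilizer of dimension $\dim H$. Then $m_j=g_jm$ for large $j$, with $g_j\to1$.*

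*Proof.* Choose a $K$-invariant Hermitian product on $M$. Put $T=(\mathfrak gm)^\perp$, and let $\Pi$ be the orthogonal projection onto $\{x:\mathfrak kx=0\}$. Since $\mathfrak h=\mathfrak k+i\mathfrak k$, we have $\mathfrak hT\subset T$ and $\Pi(\mathfrak hM)=0$.

For $x$ in a small ball $U\subset T$ about $0$, the map
$$\mathfrak g\to M/T,\qquad\zeta\mapsto\zeta(m+x),$$
is onto. Its kernel contains $\mathfrak h$, and so equals $\mathfrak h$ by dimension. This has two consequences.

First, $O=\{x\in U:m+x\in Gm_W\}$ is a manifold with tangent space $\mathfrak hx$ at $x$. So $\Pi$ is locally constant on $O$. Being semialgebraic, $O$ has finitely many components. Hence $\Pi(\overline O)$ is finite.

Second, $(g,x)\mapsto g(m+x)$ is a submersion on $G\times U$. So $m_j=g_j(m+x_j)$ with $g_j\to1$ and $x_j\to0$. Since submersions are open, $x_j\in\overline O$. It follows that $\Pi x_j=0$ for large $j$.

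The Lie algebra of the stabilizer of $m+x_j$ lies in the kernel $\mathfrak h$ and has the same dimension. So $\mathfrak hx_j=0$, and $x_j=\Pi x_j=0$. ∎

*Proof of part (b) of the Theorem.* Define the *type* of $C\in\mathcal C$ to be $(D,\dim H)$, where $D\in\mathcal S$ is least such that $R(C)$ has generators and relations in degrees at most $D$. For this $D$, a table of $C$ is a presentation of $R(C)$, and its stabilizer in $G$ is $H$. There are countably many types.

We claim that the cones of any one type form a discrete subspace of $\mathcal C$. Let $C_j\to C$, all of the same type. The spectra agree, so by Montel's theorem orthonormal bases of $R_d(C_j)$ subconverge to orthonormal bases of $R_d(C)$, for $0<d\le D$. The corresponding tables converge, say $m_j\to m$.

Proposition 11 and Corollary 8 allow us to apply Lemma 12. After changing the bases by matrices that tend to the identity, we therefore have $m_j=m$.

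The bases now define embeddings $\Phi_j:C_j\to\mathbb C^N$ and $\Phi:C\to\mathbb C^N$ with the same image, and $\Phi_j\to\Phi$. So $\psi_j=\Phi_j^{-1}\circ\Phi$ is a graded isomorphism. We check that the potentials $v_j=u_j\circ\psi_j$ converge to $u$.

Let $x_j\to x$ in $C$. The functions $|\Phi_j|$ have a uniform positive lower bound on $\{r=1\}$. By homogeneity, the points $\psi_j(x_j)$ stay at bounded distance from the vertices. Any limit $y$ of these points satisfies $\Phi(y)=\Phi(x)$, so $y=x$. This gives locally uniform convergence. Near a regular point, $n$ components of $\Phi$ are coordinates, and the corresponding components of $\Phi_j$ converge to them smoothly. The inverse function theorem gives smooth convergence.

Normalize $v_j$ by dilations that tend to the identity, and apply Proposition 7. For large $j$ in our subsequence we obtain a graded isomorphism $C\to C_j$ that pulls $u_j$ back to $u$. It is a holomorphic isometry, so $C_j=C$ in $\mathcal C$. This proves the claim.

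A discrete subspace of a compact metric space is countable, so $\mathcal C$ is countable. A non-empty countable connected metric space is a single point. Thus any two tangent cones are holomorphically isometric. Such an isometry identifies their graded rings, and hence the affine varieties. ∎
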